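# A short proof of anomalous dissipation for all initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Vicol constructed a Hölder continuous, divergence-free vector field that dissipates every $H^1$ passive scalar anomalously. We give a short, elementary proof of a stronger statement. For every $d\ge2$ and $\varepsilon\in(0,1)$ there is an explicit field on $\mathbb T^d$, smooth in time with values in every $C^\alpha$, $\alpha<1$, whose time-one advection–diffusion operator has norm at most $\varepsilon$ on mean-zero $L^2$ functions, for every diffusivity. The proof uses one integration by parts, one energy estimate, and time reversal.

## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. For a bounded divergence-free field $b$ and $\kappa>0$, consider
$$
\partial_t\theta^\kappa+b\cdot\nabla\theta^\kappa=\kappa\Delta\theta^\kappa,\qquad \theta^\kappa(0)=\theta_0. \tag{1}
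$$
Solutions satisfy the energy identity
$$
\|\theta^\kappa(t)\|^2+2\kappa\int_0^t\|\nabla\theta^\kappa(s)\|^2\,ds=\|\theta_0\|^2. \tag{2}
$$

**Theorem A** (Armstrong–Vicol [2, Theorem 1.1]). *Let $d\ge2$ and $\alpha\in(0,1/3)$. There is a divergence-free $b\in C^0_tC^\alpha_x\cap C^\alpha_tC^0_x$ on $[0,1]\times\mathbb T^d$ such that, for every mean-zero $\theta_0\in H^1(\mathbb T^d)$,*
$$
\limsup_{\kappa\to0}\ \kappa\int_0^1\|\nabla\theta^\kappa\|^2\,dt\ \ge\ \varrho^2\|\theta_0\|^2,
$$
*where $\varrho\in(0,1]$ depends only on $d$ and $\|\theta_0\|/\|\nabla\theta_0\|$.*

We prove the following.

**Theorem 1.** *Let $d\ge2$ and $\varepsilon\in(0,1)$. There is an explicit divergence-free field $b$, belonging to $C^\infty([0,1];C^\alpha(\mathbb T^d))$ for every $\alpha\in(0,1)$, such that*
$$
\|\theta^\kappa(1)\|\le\varepsilon\|\theta_0\|
$$
*for every $\kappa>0$ and every mean-zero $\theta_0\in L^2(\mathbb T^d)$.*

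This field has the regularity required in Theorem A. Taking $\varepsilon=1/2$ and using (2), we get
$$
\kappa\int_0^1\|\nabla\theta^\kappa\|^2\,dt\ge\tfrac38\|\theta_0\|^2\qquad\text{for all }\kappa>0 .
$$
So Theorem 1 implies Theorem A with $\varrho=1/2$. It also replaces $\alpha<1/3$ by all $\alpha<1$ at once, $H^1$ by $L^2$, and $\limsup_{\kappa\to0}$ by $\inf_{\kappa>0}$.

### Previous results

Drivas, Elgindi, Iyer and Jeong [6] gave the first deterministic example of anomalous dissipation, using alternating sawtooth shears. Their result and that of Colombo, Crippa and Sorella [5] apply to special data, or use a field that depends on the datum. For general data there are three main deterministic approaches.

- **Iterated homogenization.** This is the method of [2]. It requires correctors in Lagrangian coordinates at infinitely many scales, with estimates on derivatives of high order. Burczak, Székelyhidi and Wu extended it to Euler flows [3] and to uniform Hölder bounds on the scalar [4].
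- **Balanced norm growth.** Elgindi and Liss [7] use sawtooth shears, with the same velocity regularity as in Theorem 1, and prove matching upper and lower bounds on Sobolev norms of the inviscid solution. Their data lie in $H^{1+s}\cap W^{1,\infty}$ for a suitable $s>0$, and their constant depends on these higher norms. This does not give Theorem A.
- **Tiled perfect mixers.** Hess-Childs and Rowan [10] prove in two dimensions, for each $\alpha<1$, that all mean-zero data are totally dissipated as $\kappa\to0$, at a uniform rate. This is the simplest earlier route to the conclusion of Theorem A that we know. It uses the mixing flow of Alberti, Crippa and Mazzucato [1], tiled at infinitely many scales, together with probabilistic stability estimates that control the interaction between tiles.

Fefferman and Mayboroda [9] prove anomalous dissipation in expectation, for all mean-zero $L^2$ data, for a random multiscale field. Closest in mechanism to our proof is the work of Liss, Luan and Tan [11], who reach every concave non-Osgood modulus of continuity. They follow Fourier mass through alternating frequency cones under sawtooth shears. They control the leakage from the cones by averaging over the phases of the shears, and the resulting field depends on the datum.

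### What is new

The contribution is the proof, which has three steps.

1. A sawtooth shear of slope $A$ maps a horizontal frequency cone into a vertical cone at twice the frequency, up to an error $7/A$ **in operator norm** (Lemma 2). Nothing has to be adapted to the datum.
2. If a shear is run quickly after a pause, diffusion during the shear is negligible in operator norm, **uniformly in $\kappa>0$** (Lemma 3). A cascade of such shears therefore dissipates, up to a small error, everything in the cone $|k_1|\ge|k_2|$ (Proposition 4).
3. By duality, a **time-reversed** cascade with the coordinates exchanged leaves almost nothing outside that cone. We run it first.

Sawtooth cascades and the energy comparison with pure transport come from [6, 7], and alternating cones appear in [11]. Advection–diffusion is compared with pulsed diffusion in [8]. Step 3 is related to the forwards–backwards principle of [7] and to the use of the adjoint in [10, Corollary 1.3]. We use no result from these papers. The only outside input is the textbook well-posedness of (1).

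Our field loses Lipschitz regularity at only finitely many times. We do not recover the uniform continuity in time of the energy, which [2] proves for its field in addition to Theorem A. Nor do we recover the total dissipation of [10], since our field depends on $\varepsilon$.

## 2. Preliminaries

Vector fields are real, and scalars may be complex. Let $u$ be bounded and divergence-free on $[0,T]\times\mathbb T^d$, let $\kappa>0$, and let $\theta_0\in L^2$. By Lions' theorem [12, Chapter 3], equation (1) with drift $u$ has a unique solution in the class
$$
\{\theta\in L^2_tH^1_x:\ \partial_t\theta\in L^2_tH^{-1}_x\}\subset C([0,T];L^2).
$$
The $L^2$ inner product of two functions in this class may be differentiated in time by the product rule. Every distributional solution in $C([0,T];L^2)$ lies in this class, because it solves the heat equation with source $-\operatorname{div}(u\theta)\in L^2_tH^{-1}_x$.

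Write $S^u$ for the solution operator $\theta(0)\mapsto\theta(T)$, suppressing its dependence on $\kappa$. It fixes constants and preserves means, and by (2) it is a contraction.

Define the reversed field $u^\dagger(t)=-u(T-t)$. Then
$$
S^{u^\dagger}=(S^u)^*. \tag{3}
$$
Indeed, let $\theta$ and $\varphi$ solve the equation with drifts $u$ and $u^\dagger$. Evaluating $\theta$ and $u$ at time $t$, and $\varphi$ at time $T-t$, we have
$$
\frac{d}{dt}\langle\theta,\varphi\rangle
=\langle\kappa\Delta\theta-u\cdot\nabla\theta,\varphi\rangle-\langle\theta,\kappa\Delta\varphi+u\cdot\nabla\varphi\rangle=0 .
$$
Hence $\langle\theta(T),\varphi(0)\rangle=\langle\theta(0),\varphi(T)\rangle$, which is (3).

Call a divergence-free field on a compact time interval *admissible* if its extension by zero to all times belongs to $C^\infty(\mathbb R;C^\alpha)$ for every $\alpha\in(0,1)$. Admissibility is preserved by reversal, by permuting coordinates, and by running finitely many fields one after another.

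## 3. One shear

In this section and the next, $d=2$. For an integer $\lambda\ge1$, let $P_\lambda$ and $Q_\lambda$ be the orthogonal projections onto the Fourier modes $e^{2\pi i(k_1x_1+k_2x_2)}$ with
$$
P_\lambda:\quad |k_1|\ge\max(\lambda,|k_2|),\qquad\qquad Q_\lambda:\quad |k_2|\ge\max(\lambda,|k_1|).
$$
For $A\ge1$, define a sawtooth function $g$ and a unitary shear operator $V$ by
$$
g(y)=\frac A\lambda\operatorname{dist}(\lambda y,\mathbb Z),\qquad (Vf)(x)=f\bigl(x_1-g(x_2),\,x_2\bigr).
$$

**Lemma 2.** $\ \|(I-Q_{2\lambda})VP_\lambda\|\le 7/A$.

*Proof.* All three operators preserve each of the mutually orthogonal subspaces
$$
\{e^{2\pi ikx_1}p(x_2):p\in L^2(\mathbb T)\},\qquad k\in\mathbb Z,
$$
so we may fix $k$. If $|k|<\lambda$, then $P_\lambda$ vanishes on this subspace.

Suppose $|k|\ge\lambda$. Then $P_\lambda$ projects $p$ onto the trigonometric polynomials of degree at most $|k|$, and $V$ multiplies $p$ by $e^{-2\pi ikg}$. The operator $I-Q_{2\lambda}$ projects onto the polynomials of degree less than $\max(2\lambda,|k|)\le2|k|$. By duality it suffices to prove
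$$
\Bigl|\int_0^1e^{-2\pi ikg}F\,dy\Bigr|\le\frac7A,\qquad F=p\bar q,
$$
when $p$ and $q$ have unit $L^2$ norm and degrees at most $|k|$ and $2|k|$, respectively. By Cauchy–Schwarz and Plancherel,
$$
\int_0^1|F|\le1,\qquad \int_0^1|F'|\le\|p'\|+\|q'\|\le6\pi|k| .
$$

Split $[0,1]$ into the $2\lambda$ intervals $J=[y_0,y_1]$ of length $1/(2\lambda)$ on which $g$ has constant slope $\pm A$. For each $y\in J$ we have $|F(y_0)|+|F(y_1)|\le2|F(y)|+\int_J|F'|$. Averaging over $y\in J$ gives
$$
|F(y_0)|+|F(y_1)|\le4\lambda\int_J|F|+\int_J|F'| .
$$
One integration by parts now yields
$$
\Bigl|\int_Je^{-2\pi ikg}F\Bigr|
\le\frac{|F(y_0)|+|F(y_1)|+\int_J|F'|}{2\pi|k|A}
\le\frac{4\lambda\int_J|F|+2\int_J|F'|}{2\pi|k|A}.
$$
Summing over $J$ and using $\lambda\le|k|$, we obtain the bound
$$
\frac{4\lambda+12\pi|k|}{2\pi|k|A}\le\frac{2/\pi+6}{A}\le\frac7A .\qquad\square
$$

We now realize $V$ by a velocity field. Fix $\psi\in C_c^\infty((0,1))$ with $\psi\ge0$ and $\int\psi=1$, extended by zero to $\mathbb R$. Given $\sigma>0$, put $\tau=\sigma/A^4$. The *horizontal stage with parameters $(\lambda,A,\sigma)$* is the divergence-free field
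$$
u(t,x)=\frac1\tau\,\psi\Bigl(\frac{t-\sigma}{\tau}\Bigr)\,g(x_2)\,e_1,\qquad 0\le t\le\sigma+\tau. \tag{4}
$$
It consists of a pause of length $\sigma$ followed by a shear of duration $\tau$.

**Lemma 3.** *For the field (4) and every $\kappa>0$, we have $\|S^u-Ve^{\kappa\sigma\Delta}\|\le1/A$.*

*Proof.* Let $\theta$ be a solution with $\|\theta(0)\|=1$. After the pause it equals the smooth function $f=e^{\kappa\sigma\Delta}\theta(0)$. By Plancherel,
$$
\kappa\sigma\|\nabla f\|^2\le\sup_{s\ge0}se^{-2s}\le\tfrac12. \tag{5}
$$
For $\sigma\le t\le\sigma+\tau$, set
$$
\eta(t)=\int_0^{(t-\sigma)/\tau}\psi(s)\,ds\in[0,1],\qquad \varphi(t,x)=f\bigl(x_1-\eta(t)g(x_2),\,x_2\bigr).
$$
The function $\varphi$ is Lipschitz and solves $\partial_t\varphi+u\cdot\nabla\varphi=0$, with $\varphi(\sigma)=f$ and $\varphi(\sigma+\tau)=Vf$. Since shears preserve area, the chain rule gives
$$
\|\nabla\varphi(t)\|\le(1+A)\|\nabla f\|\le2A\|\nabla f\|.
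$$
The difference $w=\theta-\varphi$ vanishes at time $\sigma$ and solves $\partial_tw+u\cdot\nabla w=\kappa\Delta w+\kappa\Delta\varphi$. Therefore, using (5) in the last step,
$$
\frac d{dt}\|w\|^2
\le-2\kappa\|\nabla w\|^2+2\kappa\|\nabla w\|\,\|\nabla\varphi\|
\le\frac\kappa2\|\nabla\varphi\|^2
\le 2A^2\kappa\|\nabla f\|^2\le\frac{A^2}\sigma .
$$
Hence $\|w(\sigma+\tau)\|^2\le A^2\tau/\sigma=A^{-2}$. $\square$

The heat operator $e^{\kappa\sigma\Delta}$ is a contraction that commutes with $P_\lambda$. So Lemmas 2 and 3 show that a horizontal stage satisfies
$$
\|(I-Q_{2\lambda})S^uP_\lambda\|\le\frac8A\qquad\text{for every }\kappa>0. \tag{6}
$$
Exchanging the two coordinates gives the *vertical stage*, which satisfies (6) with $P$ and $Q$ exchanged.

## 4. One cascade

**Proposition 4.** *Let $T>0$ and $\delta\in(0,1)$. There is an admissible field $u$ on $[0,T]\times\mathbb T^2$ such that $\|S^uP_1\|\le\delta$ for every $\kappa>0$.*

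*Proof.* **Construction.** For $n\ge0$, set
$$
c_n=\frac1{(n+1)(n+2)},\qquad A_n=\frac8{\delta c_n},\qquad \sigma_n=\frac{Tc_n}{1+A_n^{-4}},\qquad \tau_n=\frac{\sigma_n}{A_n^4},\qquad t_n=\frac{Tn}{n+1}.
$$
Then $\sum_{n\ge0}c_n=1$ and $\sigma_n+\tau_n=Tc_n=t_{n+1}-t_n$. Let $u_n$ be the stage with parameters $(2^n,A_n,\sigma_n)$, horizontal for even $n$ and vertical for odd $n$. Translate it in time to $[t_n,t_{n+1}]$ and extend it by zero. Put $u=\sum_{n\ge0}u_n$.

**Regularity.** The sawtooth satisfies $|g|\le A/\lambda$ and $|g(y)-g(y')|\le A\min(|y-y'|,1/\lambda)$. Hence $\|g\|_{C^\alpha}\le2A\lambda^{\alpha-1}$, and for every integer $m\ge0$,
$$
\sup_{t\in\mathbb R}\|\partial_t^mu_n(t)\|_{C^\alpha}\le2\,\|\psi^{(m)}\|_{L^\infty}\,\tau_n^{-m-1}A_n\,2^{-(1-\alpha)n}.
$$
Both $A_n$ and $1/\tau_n$ are polynomials in $n$, so the right side is summable whenever $\alpha<1$. Thus $u$ is admissible.

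**Dissipation.** Let $\Pi_n=P_{2^n}$ for even $n$ and $\Pi_n=Q_{2^n}$ for odd $n$. Fix $\kappa>0$, and let $\theta$ be a solution with $\theta(0)=P_1\theta(0)$ and $\|\theta(0)\|\le1$. Put
$$
r_n=\|(I-\Pi_n)\theta(t_n)\|,
$$
so that $r_0=0$. Split $\theta(t_n)$ into $\Pi_n\theta(t_n)$, which has norm at most $1$, and the remainder, which has norm $r_n$. Apply (6) to the first part and contractivity to the second. This gives
$$
r_{n+1}\le\frac8{A_n}+r_n=\delta c_n+r_n .
$$
Hence $r_n\le\delta$ for all $n$.

During the pause $[t_n,t_n+\sigma_n]$ the solution obeys the heat equation. Every mode of $\Pi_n\theta(t_n)$ has wave number at least $2^n$. Therefore
$$
\|\theta(T)\|\le\|e^{\kappa\sigma_n\Delta}\theta(t_n)\|\le\exp\bigl(-4\pi^2\kappa\,\sigma_n4^n\bigr)+\delta .
$$
Since $\sigma_n\ge Tc_n/2$, we have $\sigma_n4^n\to\infty$. Letting $n\to\infty$ with $\kappa$ fixed gives $\|\theta(T)\|\le\delta$. $\square$

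## 5. Proof of Theorem 1

Put $L=1/(d-1)$, $T=L/2$ and $\delta=\varepsilon L/2$. The fields below do not depend on $\kappa$, and every estimate holds for all $\kappa>0$.

**The planar field.** Let $u$ be the field of Proposition 4, and let $v$ be the same field with the two coordinates exchanged. Then
$$
\|S^uP_1\|\le\delta,\qquad\|S^vQ_1\|\le\delta .
$$
Taking the adjoint in the second inequality and using (3) gives
$$
\|Q_1S^{v^\dagger}\|\le\delta .
$$
Let $a$ be the admissible field on $[0,L]\times\mathbb T^2$ obtained by running first $v^\dagger$ and then $u$.

Let $\theta_0\in L^2(\mathbb T^2)$ have mean zero, and let $f=S^{v^\dagger}\theta_0$ be the solution at the middle time $T$. Then $f$ has mean zero and $\|f\|\le\|\theta_0\|$. Every nonzero frequency outside the cone of $P_1$ lies in the cone of $Q_1$. Thus
$$
\|(I-P_1)f\|\le\|Q_1f\|\le\delta\|\theta_0\|,
$$
and so
$$
\|S^a\theta_0\|=\|S^uf\|\le\|S^uP_1f\|+\|(I-P_1)f\|\le2\delta\|\theta_0\|=\varepsilon L\|\theta_0\|. \tag{7}
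$$
If $d=2$, then $L=1$, and the theorem holds with $b=a$.

**Higher dimensions.** Let $E$ denote averaging over $\mathbb T^2$. Since $S^a$ fixes constants, (7) says that $\|S^a-E\|\le\varepsilon L$. Write $a=(a_1,a_2)$. For $j=2,\dots,d$, let $b_j$ be this field acting in the $(x_1,x_j)$-plane of $\mathbb T^d$:
$$
b_j(t,x)=a_1(t,x_1,x_j)\,e_1+a_2(t,x_1,x_j)\,e_j .
$$
Let $b$ be the admissible field on $[0,1]\times\mathbb T^d$ obtained by running $b_2,\dots,b_d$ in succession.

Let $E_j$ denote averaging in $x_1$ and $x_j$, and let $H=e^{\kappa L\Delta}$ on $\mathbb T^d$. Write $z$ for the $d-2$ variables other than $x_1$ and $x_j$. For $m\in\mathbb Z^{d-2}$, consider functions of the form $h(x_1,x_j)e^{2\pi im\cdot z}$. The operators $S^{b_j}$ and $HE_j$ preserve this form, and act on $h$ as
$$
e^{-4\pi^2\kappa L|m|^2}S^a\qquad\text{and}\qquad e^{-4\pi^2\kappa L|m|^2}E,
$$
respectively. By orthogonality in $m$, it follows that $\|S^{b_j}-HE_j\|\le\varepsilon L$.

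All these operators are contractions. Replacing the factors of $S^b=S^{b_d}\cdots S^{b_2}$ one at a time therefore gives
$$
\bigl\|S^b-(HE_d)\cdots(HE_2)\bigr\|\le(d-1)\varepsilon L=\varepsilon .
$$
Finally, $H$ commutes with each $E_j$, and $E_d\cdots E_2$ is averaging over all of $\mathbb T^d$. So $(HE_d)\cdots(HE_2)$ annihilates every mean-zero $\theta_0$, and $\|S^b\theta_0\|\le\varepsilon\|\theta_0\|$. This proves Theorem 1, and with it Theorem A. $\blacksquare$
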